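# Uncoded Transmission Asymptotically Achieves the Bounded-Delay Zero-Error Capacity of Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon conjectured that the Shannon capacity of the random graph $G(n,1/2)$ is $O(\log n)$, whereas the best known upper bound has order $\sqrt n$. We prove the bounded-delay case of this conjecture, with the optimal constant. For fixed $p\in(0,1)$ and $L=\log_{1/(1-p)}n$, the zero-error capacity of $G(n,p)$ under decoding delay $o((\log\log n)^{1/3})$ is $(2+o(1))L$ messages per channel use with high probability. The length of the code and the memory of the encoder are unrestricted. We also show that the $k$-th strong power of $G(n,p)$ has independence number $(1+o(1))(2L)^k$ for all $k\le\frac13\sqrt{\log_{1/p}L}$. In both regimes, repeated use of one maximum independent set is therefore asymptotically optimal. Weaker bounds for longer codes and a consequence for source coding with side information are given. The conjecture for unrestricted delay is not settled here.

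**Index Terms:** Decoding delay, independence number, random graph, Shannon capacity, strong product, zero-error communication.

## I. Introduction

The zero-error behavior of a discrete memoryless channel is governed by its confusability graph $G$ [1]. The number of messages that can be sent in $k$ channel uses is the independence number $\alpha_k(G)$ of the $k$-th strong power of $G$, and the Shannon capacity is $\Theta(G)=\sup_k\alpha_k(G)^{1/k}$. Coding over several uses can bring a very large gain. Alon and Orlitsky [2] found $n$-vertex graphs with $\alpha_1=O(\log n)$ and $\alpha_2\ge n$. Alon and Lubetzky [3] showed that a jump from logarithmic to polynomial size can be postponed to any prescribed block length.

Much less is known about a typical channel. The random graph $G(n,1/2)$ has independence number $(2+o(1))\log_2n$ [4], and Alon [5] conjectured that its capacity is at most a constant times $\log n$. The classical upper bounds are far from this value. The Lovász number [6] has order $\sqrt n$ [7] (see also [8]), and the Haemers bound [9] has order $n/\log n$ [10], [11].

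For fixed $k$, a union bound similar to the analysis in [3] gives $\alpha_k^{1/k}\le c_k\log n$, with a constant $c_k$ that grows exponentially in $k$. This leaves open the most direct way in which the conjecture could fail, namely through codes of fixed lengths whose gains are unbounded. To our knowledge, no bound with a constant independent of $k$ was available.

In this paper, we show that such codes give no asymptotic gain at all. We determine $\alpha_k(G(n,p))$ up to a factor $1+o(1)$ for $k$ up to order $\sqrt{\log\log n}$. We then treat codes of arbitrary length in which the receiver recovers each input letter within $\Delta$ further channel uses. The resulting capacities $\Theta_\Delta(G)$ increase to $\Theta(G)$. Our result implies that, in probability,
$$
\lim_{\Delta\to\infty}\ \lim_{n\to\infty}\frac{\Theta_\Delta(G(n,1/2))}{\log_2n}=2 .
$$
Alon's conjecture concerns the opposite order of limits, and it remains open.

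The converse has three ingredients. First, a codeword can be identified by successive selections among roughly $\log n$ frequent letters, as in the sunflower argument of Erdős and Rado [12]. Second, the unusually well separated parts of the alphabet of a code are collected in a *skeleton* graph of degeneracy $(2+o(1))L$. The greedy construction is in the spirit of weak regularity [13]. Third, a hybrid argument shows that a large code must separate almost all of its pairs through the skeleton, although different codewords select their positions in different orders. A random coloring of the skeleton then gives the sharp constant.

Section II sets up the model. Sections III and IV contain the lower and upper bounds. Section V covers longer codes, source coding, and the relation to earlier bounds, and Section VI concludes.

We write $[j]=\{1,\dots,j\}$. The number $p\in(0,1)$ is fixed, $n$ is large, and implied constants depend only on $p$. An event holds with high probability (whp) if its probability tends to one as $n\to\infty$. For a real matrix $w$, the norm $\gamma_2(w)$ is the minimum of $\max_u\|f_u\|_2\cdot\max_v\|g_v\|_2$ over all representations $w(u,v)=\langle f_u,g_v\rangle$.

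## II. System and Channel Models

The input alphabet $V$ has $n$ letters. In the confusability graph $G=G(n,p)$, each pair of distinct letters is an edge independently with probability $p$. Put $F(u,v)=1$ if $u=v$ or $uv$ is an edge, and $F(u,v)=0$ otherwise. Let
$$
L=\log_{1/(1-p)}n .
$$

Two words $x,y\in V^k$ are *separated at position $i$* if $F(x_i,y_i)=0$, and *separated* if this happens at some position. A *code* is a set of pairwise separated words. Thus $\alpha_k(G)$ is the largest size of a code of length $k$.

A code $\mathcal C\subseteq V^N$ has *delay* $\Delta$ if any two codewords that first differ at position $t$ are separated at some position $i\le t+\Delta$. This is the condition under which the receiver can always determine the $t$-th input letter from the outputs up to time $t+\Delta$. We define
$$
\Theta_\Delta(G)=\limsup_{N\to\infty}\ \max\{|\mathcal C|^{1/N}:\ \mathcal C\subseteq V^N\text{ has delay }\Delta\}.
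$$
Repeated use of a code of length $k$ has delay $k-1$. Hence $\sup_\Delta\Theta_\Delta(G)=\Theta(G)$.

## III. Achievability Result

The transmitter selects a largest set of pairwise non-confusable letters and sends an arbitrary member of it in each channel use. We call this uncoded transmission. Its performance is classical.

**Theorem 1.** *Whp, for all $k\ge1$ and $\Delta\ge0$, both $\alpha_k(G)^{1/k}$ and $\Theta_\Delta(G)$ are at least $2L-O(\ln L)$.*

*Proof.* Whp, $G$ has an independent set of size $2L-O(\ln L)$ [4]. The words of any given length over this set form a code of delay $0$. ∎

## IV. Upper Bound for Code Sizes

We use the parameters
$$
\delta=\frac1{\ln L},\qquad \epsilon=\delta^2,\qquad K=\lfloor(\ln L)^{2/3}\rfloor,\qquad D=2(1+\delta)^2L,\qquad R=\lfloor D\rfloor+\lceil\delta L\rceil .
$$
Note that $R=(2+O(\delta))L$, and that $3^K$ and $\epsilon^{-K}$ are $L^{o(1)}$.

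### A. Selection of Frequent Letters

Two words are *disjoint* if no letter occurs in both, in any positions. Let
$$
r_j=\lceil4jp^{-j}\ln n\rceil+1,\qquad M_j=j^2r_j\le6j^3p^{-j}\ln n .\tag{1}
$$

**Lemma 1.** *Whp, for every $j\ge1$, no code of length $j$ contains $r_j$ pairwise disjoint words.*

*Proof.* Fix $r=r_j$ pairwise disjoint words. Each pair of them is separated with probability at most $1-p^j$. These events depend on disjoint sets of letter pairs, so they are independent. The probability that some such collection is a code is therefore at most
$$
n^{jr}\exp\left(-p^jr(r-1)/2\right)\le n^{-jr}.
$$
The sum over $j\ge1$ tends to zero. ∎

A *label* is a pair $(i,u)$ of a position and a letter, and a word $x$ *matches* it if $x_i=u$. A list of labels *covers* a set of words if each of the words matches a label in the list.

**Definition 1.** A family $\mathcal D\subseteq V^j$ is *$M$-concentrated* if, for every proper subset $I\subset[j]$, every set of words of $\mathcal D$ that agree on $I$ is covered by at most $M$ labels with positions outside $I$.

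A *fiber* of $\mathcal D$ is obtained by taking the words with prescribed letters in some positions and deleting those positions. Fibers of an $M$-concentrated family are again $M$-concentrated. By downward induction on $s$,
$$
\text{at most }M^{j-s}\text{ words of }\mathcal D\text{ have prescribed letters in }s\text{ prescribed positions.}\tag{2}
$$

On the event of Lemma 1, every code of length $k$ is $M_k$-concentrated. Indeed, a fiber of length $j\le k$ is a code, so a maximal collection of pairwise disjoint words in it uses fewer than $jr_j$ letters. Every word of the fiber has one of these letters in one of its $j$ positions. This gives a cover by at most $M_j\le M_k$ labels.

### B. The Skeleton and a Counting Bound

For a graph $\Sigma$ on a set of letters, put $S(u,v)=0$ if $uv\in\Sigma$ and $S(u,v)=1$ otherwise. In particular, $S(u,u)=1$. The next lemma provides a sparse graph $\Sigma$ outside of which confusable pairs cannot be avoided.

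**Lemma 2.** *There is $\eta=\eta(n,p)=L^{-1/4+o(1)}$ for which the following holds whp. Every $U\subseteq V$ with $|U|\le\exp((\ln L)^2)$ carries a graph $\Sigma$, called its skeleton, with these properties.*

*(a) In some ordering of $U$, every letter has at most $D$ later neighbors in $\Sigma$.*

*(b) Let $L\le M\le L^{1.01}$, let $P,Q\subseteq U$ have at most $M$ elements each, and let $w:P\times Q\to[0,1]$ satisfy $\gamma_2(w)\le3^K$. Then*
$$
\sum_{u\in P,\,v\in Q}w(u,v)\big(F(u,v)-\epsilon S(u,v)\big)\ge-\eta M^2 .
$$

Appendix A contains the proof. From now on we assume the events of Lemmas 1 and 2, and all remaining arguments are deterministic. We say that an ordered pair $(x,y)$ of words *avoids* $\Sigma$ if $S(x_i,y_i)=1$ for all $i$.

**Lemma 3.** *Let $U$ and $\Sigma$ be as in Lemma 2. Let $1\le j\le K$ and $3L\le M\le L^{1.01}$, and let $\mathcal D\subseteq U^j$ be $M$-concentrated. Suppose that there is a position at which any two non-separated words of $\mathcal D$ agree. Then at most $\zeta M^{2j}$ ordered pairs of words of $\mathcal D$ avoid $\Sigma$, where*
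$$
\zeta=\epsilon^{-K}\left(L^{-1}+K^3\eta\right)=L^{-1/4+o(1)} .
$$

This lemma is proved in Appendix B. It leads to a bound that serves both block codes and codes of bounded delay.

**Proposition 1.** *Let $1\le j\le K$ and $3L\le M\le L^{1.01}$, and let $\mathcal D\subseteq V^j$ be $M$-concentrated. Let $Z\subseteq[j]$, and suppose that any two words of $\mathcal D$ that differ somewhere outside $Z$ are separated. Then, with $\rho=1+M/(\delta L)$,*
$$
|\mathcal D|\le R^j\left(\rho^{|Z|}+\sqrt\zeta\,\rho^j\right).\tag{3}
$$

*Proof.* Let $U$ be the set of letters used by $\mathcal D$. By (2), $|U|\le jM^j\le\exp((\ln L)^2)$, so $U$ has a skeleton $\Sigma$.

Color $U$ with $R$ colors, going from the last letter to the first in the ordering of Lemma 2(a). Each letter takes a uniformly random color among those not used by its later neighbors, so it has at least $\delta L$ choices. Neighbors in $\Sigma$ never share a color, and any two distinct letters share a color with probability at most $1/(\delta L)$.

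Use an independent coloring of this kind in each position, so that every word receives a color vector in $[R]^j$. By the Cauchy–Schwarz inequality, at least $|\mathcal D|^2/R^j$ ordered pairs of words have equal color vectors. For $J\subseteq[j]$, let $N_J$ be the number of ordered pairs that avoid $\Sigma$ and differ exactly on $J$. Taking expectations gives
$$
\frac{|\mathcal D|^2}{R^j}\le\sum_{J\subseteq[j]}N_J\,(\delta L)^{-|J|}.\tag{4}
$$

By (2), $N_J\le|\mathcal D|M^{|J|}$. The sets $J\subseteq Z$ therefore contribute at most $|\mathcal D|\rho^{|Z|}$ to (4).

Now let $J\not\subseteq Z$, and split $\mathcal D$ into fibers according to the letters outside $J$. Non-separated words in one fiber agree at every position of $J\setminus Z$, so Lemma 3 applies. A fiber with $f$ words contributes to $N_J$ at most
$$
\min\{f^2,\ \zeta M^{2|J|}\}\le f\sqrt\zeta\,M^{|J|}.
$$
Hence $N_J\le|\mathcal D|\sqrt\zeta\,M^{|J|}$, and these sets contribute at most $|\mathcal D|\sqrt\zeta\,\rho^j$ to (4). Adding the two contributions proves (3). ∎

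### C. Block Codes

**Theorem 2.** *Whp, simultaneously for all $1\le k\le\frac13\sqrt{\log_{1/p}L}$,*
$$
\alpha_k(G)=\left(1+O\!\left(\frac k{\ln L}\right)\right)(2L)^k .
$$
*In particular, $\alpha_k(G)=(1+o(1))\,\alpha_1(G)^k$ uniformly in this range.*

*Proof.* Theorem 1 gives the lower bound. For the upper bound, apply Proposition 1 to a code of length $k$, with $Z=\emptyset$ and $M=\max\{M_k,3L\}$. We have $k\le K$, and (1) gives $M=L^{1+o(1)}$ and
$$
\ln\rho\le k\ln(1/p)+O(\ln\ln L).
$$
Since $k^2\ln(1/p)\le\frac19\ln L$, it follows that $\rho^k\le L^{1/9+o(1)}$. As $\sqrt\zeta=L^{-1/8+o(1)}$, we obtain
$$
\alpha_k(G)\le R^k\left(1+L^{-1/72+o(1)}\right).
$$
Finally, $R^k=(1+O(k\delta))(2L)^k$ because $k\delta\to0$. ∎

**Remark 1.** Theorem 2 estimates the number of codewords itself, and not only its $k$-th root. For almost every graph, a block code of fixed length thus cannot improve on uncoded transmission by any constant factor larger than one.

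### D. Codes of Bounded Delay

A code of bounded delay need not split into short blocks, so Theorem 2 does not apply directly. We use the set $Z$ in Proposition 1 to account for the letters that are not yet decodable.

**Theorem 3.** *If $\Delta=o((\ln\ln n)^{1/3})$, then whp*
$$
\Theta_\Delta(G)=(2+o(1))L .
$$

*Proof.* By Theorem 1, only the upper bound is needed. Let $\mathcal C\subseteq V^N$ have delay $\Delta$.

*Step 1: A selection tree.* A node at depth $s$ is a nonempty set of codewords together with $s$ *fixed* positions on which they agree. The other positions are *free*. The root is $\mathcal C$, with no fixed positions.

Consider a node of depth less than $N$. Let $t$ be its first free position, and let $Y$ be the set of its free positions that are at most $t+\Delta$. Choose a maximal collection of its codewords whose restrictions to $Y$ are pairwise disjoint. Any two of them first differ at $t$, so they are separated at a position in $Y$. By Lemma 1, the collection has fewer than $r_{|Y|}$ members.

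By maximality, the node is covered by a list of at most $M_{\Delta+1}$ labels with positions in $Y$. Assign each codeword to the *first* label in the list that it matches. The nonempty classes are the children of the node, and in each child the position of its label becomes fixed. The nodes at depth $N$ are single codewords.

At a node of depth $s<N$, all fixed positions are at most $t+\Delta$, and $t$ itself is free. Hence $s+1-\Delta\le t\le s+1$. It follows that at every depth $s$,
$$
\text{all positions }i\le s-\Delta\text{ are fixed, and all positions }i>s+\Delta\text{ are free.}\tag{5}
$$

*Step 2: Descendants form concentrated families.* Fix a node $A$ of depth $s\le N-K$. Group its descendants at depth $s+K$ according to the set $J$ of their $K$ newly fixed positions. By (5), there are at most $4^\Delta$ groups. Fix one group. Each of its members determines a word in $V^J$, and we let $\mathcal D$ be the set of these words.

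Let $I\subseteq J$, and consider a set of members of the group whose words agree on $I$. We claim that, at each node, the paths from $A$ to these members use at most one label with position in $I$. Suppose that two such labels were used. Every codeword in each of these members would match both labels. No such codeword could then be assigned to the later label, which is a contradiction.

For $I=J$, the claim shows that distinct members give distinct words. For $I\ne J$, it shows that the paths follow one chain of at most $|I|+1\le K$ nodes until they use a label with position in $J\setminus I$. These labels cover the words in question, and there are at most $KM_{\Delta+1}$ of them. Thus $\mathcal D$ is $M$-concentrated for $M=\max\{KM_{\Delta+1},3L\}$.

*Step 3: Counting descendants.* Let $Z=\{i\in J:i>s+K-2\Delta\}$. By (5), $|Z|\le3\Delta$.

Suppose that two words of $\mathcal D$ differ outside $Z$, and take one codeword from each of the two corresponding descendants. By the delay condition, these codewords are separated at some position $i\le s+K-\Delta$. This position is fixed at depth $s+K$ by (5). It is free in $A$, because the two codewords differ there. Hence $i\in J$, and the two words of $\mathcal D$ are separated.

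By (1), $M=L^{1+o(1)}$, so Proposition 1 applies, with $\ln\rho=O(\Delta+\ln\ln L)$. The assumption on $\Delta$ gives $\rho^K=L^{o(1)}$, and thus $\sqrt\zeta\,\rho^K\le1$. The number of descendants of $A$ at depth $s+K$ is therefore at most
$$
2\cdot4^\Delta\rho^{3\Delta}R^K .
$$

Applying this bound at depths $0,K,2K,\dots$ yields
$$
|\mathcal C|\le\left(2\cdot4^\Delta\rho^{3\Delta}R^K\right)^{\lfloor N/K\rfloor}M_{\Delta+1}^K .
$$
Letting $N\to\infty$, we find
$$
\ln\Theta_\Delta(G)\le\ln R+O\!\left(\frac{(\Delta+1)(\Delta+\ln\ln L)}{K}\right)=\ln(2L)+o(1),
$$
where the last step uses $\Delta=o(\sqrt K)$. ∎

**Remark 2.** In bits per channel use, the bounded-delay zero-error capacity of $G(n,1/2)$ is $1+\log_2\log_2n+o(1)$. Bounded delay and unlimited encoder memory together are thus worth only $o(1)$ bits.

## V. Discussions

### A. Longer Codes

Beyond the ranges of Theorems 2 and 3, Lemma 1 alone gives weaker bounds. A code of length $k$ is covered by $M_k$ labels, so $\alpha_k\le M_k\alpha_{k-1}$, with $\alpha_0=1$. Also, each node of the selection tree has at most $M_{\Delta+1}$ children. Hence whp, for all $k$ and $\Delta$,
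$$
\alpha_k(G)^{1/k}\le6k^3p^{-(k+1)/2}\ln n,\qquad \Theta_\Delta(G)\le6(\Delta+1)^3p^{-(\Delta+1)}\ln n .
$$
A code that carries $n^{\Omega(1)}$ messages per channel use must therefore have both length and delay $\Omega(\log n)$.

### B. Extension to Source Coding with Side Information

Suppose that $G$ is the characteristic graph of a source whose decoder has side information. The least number of messages that describes $k$ source letters without error is the chromatic number $\chi_k(G)$ of the $k$-th strong power [14]. We have
$$
n^k/\alpha_k(G)\le\chi_k(G)\le\chi_1(G)^k ,
$$
and whp $\chi_1(G)=n/(2L-O(\ln L))$ [15]. Theorem 2 therefore gives, whp and for the same range of $k$,
$$
\chi_k(G)=(1+o(1))\left(\frac n{2L}\right)^k .
$$
Letter-by-letter encoding is thus asymptotically optimal in this problem as well.

### C. Comparison with the Existing Bounds

The Lovász number is multiplicative. Applied to a strong power of $G(n,p)$, it gives order $\sqrt n$ per letter at every length, including $k=2$. Moreover, a self-complementary graph has $\alpha_2\ge n$, even when it otherwise resembles a random graph [2]. A logarithmic bound must therefore use a property that such graphs lack. Here that property is Lemma 1, which they violate at $j=2$.

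Lemma 1 loses a factor of roughly $p^{-k}$ in each position. The skeleton removes this loss as long as the accumulated factor $p^{-k^2}$ is a small power of $L$, which explains the range in Theorem 2. Lemma 1 itself becomes vacuous at lengths near $\log_{1/p}n$. A further idea is needed for the full conjecture.

## VI. Conclusion

We determined the zero-error capacity of $G(n,p)$ under decoding delay $o((\log\log n)^{1/3})$, and the independence and chromatic numbers of its strong powers up to order $\sqrt{\log\log n}$. Each quantity equals its single-letter value up to a factor $1+o(1)$. This establishes the bounded-delay case of Alon's conjecture with the best possible constant. Whether the conjecture holds for unrestricted delay remains open.

## Appendix

### A. Proof of Lemma 2

Put $d=\lceil L^{1/2}\rceil$, $\tau=L^{7/4}$, $\bar M=\lfloor L^{1.01}\rfloor$, and $u_0=\exp((\ln L)^2)$. A *test in $W\subseteq V$* is a set of the form
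$$
T=\{(u,v)\in P\times Q:\ \langle a_u,b_v\rangle\ge\theta\},
$$
where $P,Q\subseteq W$ have at most $\bar M$ elements each, $a_u,b_v\in\{-1,1\}^d$, and $\theta$ is real. The empty set is a test, and the intersection of a test with $W_1\times W_2$ is a test in $W_1\cup W_2$. Let $\widetilde T$ be the set of unordered pairs $uv$ with $u\ne v$ and $(u,v)\in T$.

If $|W|\le u_0$, the number of tests in $W$ is at most
$$
\Gamma=(2d+2)\left(2^du_0+1\right)^{2\bar M},\qquad\text{and}\qquad\ln\Gamma=O(L^{1.51}).
$$

*Step 1: A union bound.* Call a graph $\Sigma$ on $W$ *admissible* if it is a union of at most $|\Sigma|/\tau$ sets $\widetilde T$ with $T$ a test in $W$, and at most $2\epsilon|\Sigma|$ of its pairs are edges of $G$. We claim that whp, for every $W$ with $|W|\le u_0$, every admissible graph on $W$ satisfies
$$
|\Sigma|\le(1+\delta)L|W| .\tag{6}
$$

Fix the values of $|W|$ and $m=|\Sigma|>(1+\delta)L|W|$, and put $\beta=\ln(1/(1-p))$. There are at most $n^{|W|}\le e^{\beta m/(1+\delta)}$ choices of $W$, and at most $\Gamma^{m/\tau}$ choices of the union. Let $h$ be the binary entropy function in nats. The probability that at most $2\epsilon m$ of $m$ given pairs are edges of $G$ is at most $e^{mh(2\epsilon)-\beta(1-2\epsilon)m}$.

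The quantities $\epsilon$, $h(2\epsilon)$, and $(\ln\Gamma)/\tau$ are all $o(\delta)$. The product of the three bounds is therefore at most $e^{-\beta\delta m/2}$. Since $|W|\le m$ and $m\ge L$, the claim fails with probability at most
$$
\sum_{m\ge L}m\,e^{-\beta\delta m/2}=o(1).
$$
We assume (6) for the rest of the proof.

*Step 2: A skeleton of small average degree.* For $W\subseteq U$, start with $\Sigma_W=\emptyset$. As long as there is a test $T$ in $W$ for which $E=\widetilde T\setminus\Sigma_W$ has at least $\tau$ pairs, of which at most $2\epsilon|E|$ are edges of $G$, add $E$ to $\Sigma_W$. The final graph is admissible. By (6), its average degree is at most $2(1+\delta)L$.

Let $S_W$ be the function $S$ associated with $\Sigma_W$. Every test $T$ in $W$ satisfies
$$
\sum_{(u,v)\in T}\big(F(u,v)-\epsilon S_W(u,v)\big)\ge-\tau .\tag{7}
$$
To see this, put $E=\widetilde T\setminus\Sigma_W$. Diagonal pairs contribute nonnegative terms, and at most $2|E|$ off-diagonal pairs of $T$ have $S_W=1$. If $|E|<\tau$, the sum is at least $-2\epsilon\tau$. Otherwise the stopping rule shows that $E$ contains more than $2\epsilon|E|$ edges of $G$, and the sum is nonnegative.

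*Step 3: Peeling.* Let $W_0=U$. While $W_s$ is nonempty, let $B_s$ be the set of letters of degree at most $D$ in $\Sigma_{W_s}$, and put $W_{s+1}=W_s\setminus B_s$. Markov's inequality gives $|W_{s+1}|\le|W_s|/(1+\delta)$. The process therefore ends after $O((\ln L)^3)$ rounds.

Let $\Sigma$ consist, for all $s$, of the pairs of $\Sigma_{W_s}$ that meet $B_s$. List the letters in the order $B_0,B_1,\dots$. A pair whose earlier letter lies in $B_s$ belongs to $\Sigma$ exactly when it belongs to $\Sigma_{W_s}$. This proves (a).

The rectangles $B_s\times W_s$ and $W_{s+1}\times B_s$ partition $U\times U$, and $S=S_{W_s}$ on both of them. Intersect a test $T$ in $U$ with each rectangle and apply (7). This gives
$$
\sum_{(u,v)\in T}\big(F(u,v)-\epsilon S(u,v)\big)\ge-O\big(\tau(\ln L)^3\big).\tag{8}
$$

*Step 4: From tests to weights.* We use the dual form of Grothendieck's inequality, whose real constant is less than $2$ [16]. It states that if $\gamma_2(w)\le1$, then $w/2$ is a convex combination of matrices $(a_ub_v)_{u,v}$ with all $a_u,b_v\in\{-1,1\}$.

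Let $w$ be as in (b), and put $C=2\cdot3^K$. Then $w/C$ is the expectation of a random sign matrix of this form. Following Maurey's sampling method [17], we average $d$ independent copies. This produces vectors $a_u,b_v\in\{-1,1\}^d$ such that $w'(u,v)=C\langle a_u,b_v\rangle/d$ has mean $w(u,v)$ and variance at most $C^2/d$. Some outcome therefore satisfies
$$
\sum_{u,v}|w'(u,v)-w(u,v)|\le CM^2/\sqrt d .
$$

Let $w''$ be $w'$ clipped to $[0,1]$. Clipping does not increase the error, and
$$
w''(u,v)=\int_0^1\mathbf 1\{w'(u,v)\ge\theta\}\,d\theta
$$
is an average of indicators of tests in $U$. By (8) and the bound $|F-\epsilon S|\le1$,
$$
\sum_{u,v}w(u,v)\big(F(u,v)-\epsilon S(u,v)\big)\ge-O\big(\tau(\ln L)^3\big)-\frac{CM^2}{\sqrt d}.
$$
Since $M\ge L$, the right side is at least $-L^{-1/4+o(1)}M^2$. This proves (b). ∎

### B. Proof of Lemma 3

Definition 1 gives a tree of depth $j$ with root $\mathcal D$, as follows. A node at depth $t<j$ is a set of words that agree on $t$ fixed positions. Cover it by at most $M$ labels at free positions, and assign each word to one label that it matches. The nonempty classes are the children, and in each child the position of its label becomes fixed. There are at most $M^t$ nodes at depth $t$.

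Let $i_t(x)$ be the position fixed at step $t$ on the path of $x$, and let $I_t(x)=\{i_1(x),\dots,i_t(x)\}$. For $0\le t\le j$, define
$$
\Phi_t=\sum_{x,y\in\mathcal D}\ \prod_{l\in I_t(x)}F(x_l,y_l)\prod_{l\notin I_t(x)}S(x_l,y_l).
$$
Then $\Phi_0$ counts the pairs that avoid $\Sigma$, and $\Phi_j$ counts the non-separated pairs. By the hypothesis and (2), $\Phi_j\le M^{2j-1}$. We will show that
$$
\Phi_t-\epsilon\Phi_{t-1}\ge-j^2\eta M^{2j}\qquad(1\le t\le j).\tag{9}
$$
Iterating (9) gives $\epsilon^j\Phi_0\le M^{2j-1}+j^3\eta M^{2j}$, which implies the lemma.

*Step 1: Grouping the pairs.* Fix $t$. To each pair $(x,y)$ we attach four items:

- the node $A$ at depth $t-1$ on the path of $x$;
- the position $i=i_t(x)$;
- the step $t'$ with $i_{t'}(y)=i$;
- the node $B$ at depth $t'-1$ on the path of $y$.

Fix such a quadruple. Let $A_u$, for $u\in P$, be the children of $A$ with labels $(i,u)$. Let $B_v$, for $v\in Q$, be the children of $B$ with labels $(i,v)$. Then $|P|,|Q|\le M$, and the pairs with this quadruple are exactly those in the sets $A_u\times B_v$.

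The contribution of such a pair to $\Phi_t-\epsilon\Phi_{t-1}$ is $F(u,v)-\epsilon S(u,v)$ times one factor for each position $l\ne i$. These factors are of three kinds.

1. If $l$ is fixed in $A$, the factor is $F(x_l,y_l)$. It depends only on $y$, because $x_l$ is determined by $A$. Let $B'_v$ be the set of words of $B_v$ for which all these factors equal $1$.
2. If $l$ is free in $A$ and fixed in $B$, the factor is $S(x_l,y_l)$, and it depends only on $x$. Let $A'_u$ be the set of words of $A_u$ for which all these factors equal $1$.
3. If $l$ is free in both $A$ and $B$, the factor is $S(x_l,y_l)$. Let $J$ be the set of these positions.

The quadruple thus contributes
$$
\sum_{u\in P,\,v\in Q}W(u,v)\big(F(u,v)-\epsilon S(u,v)\big),\qquad W(u,v)=\sum_{x\in A'_u}\ \sum_{y\in B'_v}\ \prod_{l\in J}S(x_l,y_l).\tag{10}
$$
By (2), $0\le W(u,v)\le M^{2j-t-t'}$.

*Step 2: Factorizing $W$.* Put $H(z,z')=1$ if $z'$ is a later neighbor of $z$ in $\Sigma$, and $H(z,z')=0$ otherwise. The row sums of $H$ are at most $D\le M$, and
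$$
S(z,z')=1-H(z,z')-H(z',z).
$$
Expanding the product in (10) expresses $W$ as a signed sum of $3^{|J|}$ matrices. They are indexed by pairs of disjoint sets $J_1,J_2\subseteq J$, and their entries are
$$
\sum_{x\in A'_u}\ \sum_{y\in B'_v}\ \prod_{l\in J_1}H(x_l,y_l)\prod_{l\in J_2}H(y_l,x_l)=\langle f_u,g_v\rangle .
$$
Here the vectors are indexed by $z\in U^{J_1\cup J_2}$ and are given by
$$
\begin{aligned}
f_u(z)&=\#\{x\in A'_u:\ H(x_l,z_l)=1\text{ for }l\in J_1,\ \ x_l=z_l\text{ for }l\in J_2\},\\
g_v(z)&=\#\{y\in B'_v:\ y_l=z_l\text{ for }l\in J_1,\ \ H(y_l,z_l)=1\text{ for }l\in J_2\}.
\end{aligned}
$$

The set $A'_u$ has at most $M^{j-t}$ words, and each of them is counted for at most $M^{|J_1|}$ values of $z$. The words counted by a single $f_u(z)$ agree on $t+|J_2|$ positions, so (2) bounds their number. Consequently,
$$
\|f_u\|_2^2\le\|f_u\|_1\|f_u\|_\infty\le M^{2(j-t)+|J_1|-|J_2|}.
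$$
In the same way,
$$
\|g_v\|_2^2\le M^{2(j-t')+|J_2|-|J_1|}.
$$
The terms involving $J_1$ and $J_2$ cancel in the product of these bounds. By the triangle inequality,
$$
\gamma_2(W)\le3^KM^{2j-t-t'}.
$$

*Step 3: Summing the errors.* Lemma 2(b) applies to $w=W/M^{2j-t-t'}$. It shows that the contribution (10) is at least $-\eta M^{2j-t-t'+2}$. There are at most $j^2$ choices of $(i,t')$, and for each of them at most $M^{t-1}M^{t'-1}$ choices of $(A,B)$. Summing over all quadruples gives (9). ∎

## References

[1] C. E. Shannon, "The zero error capacity of a noisy channel," *IRE Trans. Inf. Theory*, vol. 2, pp. 8–19, 1956.

[2] N. Alon and A. Orlitsky, "Repeated communication and Ramsey graphs," *IEEE Trans. Inf. Theory*, vol. 41, pp. 1276–1289, 1995.

[3] N. Alon and E. Lubetzky, "The Shannon capacity of a graph and the independence numbers of its powers," *IEEE Trans. Inf. Theory*, vol. 52, pp. 2172–2176, 2006.

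[4] B. Bollobás and P. Erdős, "Cliques in random graphs," *Math. Proc. Cambridge Philos. Soc.*, vol. 80, pp. 419–427, 1976.

[5] N. Alon, "The Shannon capacity of a union," *Combinatorica*, vol. 18, pp. 301–310, 1998.

[6] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, pp. 1–7, 1979.

[7] F. Juhász, "The asymptotic behaviour of Lovász' ϑ function for random graphs," *Combinatorica*, vol. 2, pp. 153–155, 1982.

[8] A. Potechin and J. Xu, "Sharp Lovász-theta bounds on random graphs," arXiv:2609.30064, 2026.

[9] W. Haemers, "On some problems of Lovász concerning the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, pp. 231–232, 1979.

[10] A. Golovnev, O. Regev, and O. Weinstein, "The minrank of random graphs," *IEEE Trans. Inf. Theory*, vol. 64, pp. 6990–6995, 2018.

[11] N. Alon, I. Balla, L. Gishboliner, A. Mond, and F. Mousset, "The minrank of random graphs over arbitrary fields," *Israel J. Math.*, vol. 235, pp. 63–77, 2020.

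[12] P. Erdős and R. Rado, "Intersection theorems for systems of sets," *J. London Math. Soc.*, vol. 35, pp. 85–90, 1960.

[13] A. Frieze and R. Kannan, "Quick approximation to matrices and applications," *Combinatorica*, vol. 19, pp. 175–220, 1999.

[14] H. S. Witsenhausen, "The zero-error side information problem and chromatic numbers," *IEEE Trans. Inf. Theory*, vol. 22, pp. 592–593, 1976.

[15] C. McDiarmid, "On the chromatic number of random graphs," *Random Structures Algorithms*, vol. 1, pp. 435–442, 1990.

[16] G. Pisier, "Grothendieck's theorem, past and present," *Bull. Amer. Math. Soc.*, vol. 49, pp. 237–323, 2012.

[17] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, exp. 5, 1980–1981.
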